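\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem*}{Remark}

\title{Undetected closed essential surfaces:\\ arborescent knots, arbitrary characteristic, and higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

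\begin{document}
\maketitle

\begin{abstract}
Casella, Katerba and Tillmann found by computer three large hyperbolic knots whose $\SL_2(\CC)$ character varieties detect no closed essential surface. We prove that every arborescent knot of type~II has this property, and that it holds in every characteristic. These knots form an infinite family containing the three known examples. We also construct, for every $n$, infinitely many closed Haken hyperbolic homology spheres whose $\SL_n$ character variety is finite in every characteristic. Hence no fixed rank suffices to detect essential surfaces by ideal points.
\end{abstract}

\section{Introduction}

A properly embedded orientable surface in a compact orientable 3--manifold is \emph{essential} if each of its components is $\pi_1$--injective and is neither a sphere nor parallel into the boundary. A knot $K\subset S^3$ is \emph{large} if its exterior $N$ contains a closed essential surface. We write $K(r)$ for the Dehn filling of $N$ along the slope $r$.

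Let $F$ be a field with a discrete valuation and valuation ring $\OO$. If a representation $\pi_1(N)\to\SL_2(F)$ has a trace outside $\OO$, then the construction of Culler and Shalen \cite{CS} associates essential surfaces to it. These surfaces are \emph{detected by an ideal point} when $F$ is the function field of a curve of representations and the valuation comes from an ideal point of the corresponding curve of characters. They are \emph{ANI-detected} (for algebraic non-integral) when $F$ is a number field. In either case, a closed surface can only be associated to a representation whose peripheral traces all lie in $\OO$.

Not every essential surface arises in this way. Motegi \cite{Mot} and Boyer and Zhang \cite{BZ} gave closed Haken manifolds with finite $\SL_2(\CC)$ character varieties. Garden and Tillmann \cite{GT} extended the theory to algebraically closed fields of any characteristic, and found a closed Haken hyperbolic manifold in which no surface is detected in any characteristic. With Martin \cite{GMT}, they gave infinite families of closed graph manifolds containing tori that are never detected. For knots, Casella, Katerba and Tillmann \cite{CKT} showed that no closed essential surface in the exterior of $10_{152}$, $10_{153}$ or $10_{154}$ is detected over $\CC$. Their proof is a Gr\"obner basis computation based on a criterion of Chesebro \cite{C}. We know of no other large hyperbolic knots for which this has been proved.

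Let $T(1/2,p/q)$ denote the sum of the rational tangles of slopes $1/2$ and $p/q$, where $q\ge3$ is odd and coprime to $p$. Following Wu \cite{Wu1,Wu3}, a knot is an \emph{arborescent knot of type~II} if it is obtained from two such tangles by any identification of their boundary spheres. These knots are large and hyperbolic, and each of their exteriors contains infinitely many closed essential surfaces up to isotopy \cite{Wu1,Wu2,Wu3}. There are infinitely many of them, since the JSJ decomposition of the double branched cover determines the two denominators $q$. In Conway's notation \cite{Con},
\[ 10_{152}=(3,2){-}(3,2),\qquad 10_{153}=(3,2){-}(21,2),\qquad 10_{154}=(21,2){-}(21,2), \]
so these three knots are of type~II. So are alternating knots such as $10_{79}=(3,2)(3,2)$.

\begin{thm}\label{thm:main}
Let $N$ be the exterior of an arborescent knot of type~II, and let $F$ be any field with a discrete valuation. If a representation $\rho\colon\pi_1(N)\to\SL_2(F)$ has $\tr\rho(\gamma)\in\OO$ for all $\gamma\in\pi_1(\partial N)$, then $\tr\rho(\gamma)\in\OO$ for all $\gamma\in\pi_1(N)$.

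In particular, no closed essential surface in $N$ is detected by an ideal point in any characteristic, and none is ANI-detected.
\end{thm}

The proof studies the action on the tree of $\SL_2(F)$ and uses no machine computation. The theorem does not extend to all arborescent knots: some Montesinos knots have components of dimension greater than one in their character varieties \cite{PP2}, and such components detect closed surfaces. Dehn filling, as in \cite{CKT}, gives closed examples.

\begin{cor}\label{cor:fill}
Let $K$ be an arborescent knot of type~II. For all but finitely many non-integral slopes $r$, the manifold $K(r)$ is Haken and hyperbolic, has no essential surface detected by an ideal point in any characteristic, and has no ANI-representation into $\PSL_2(\CC)$.
\end{cor}

It is natural to ask whether these failures are peculiar to $\SL_2$. Hara and Kitayama \cite{HK} extended the theory to $\SL_n$. Friedl, Kitayama and Nagel \cite{FKN} then proved that every connected essential surface is detected by an ideal point of the $\SL_n(\CC)$ character variety for some $n$ depending on the surface. We show that there is no bound on $n$. Write $\X_n(M,k)$ for the $\SL_n(k)$ character variety of $\pi_1(M)$.

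\begin{thm}\label{thm:rank}
For every $n\ge2$ there are a large hyperbolic knot $K\subset S^3$, with exterior $N$, and a number $q_0$ such that the following hold for every algebraically closed field $k$ and every $d\le n$.
\begin{enumerate}
\item Only finitely many points of $\X_d(N,k)$ give the meridian any prescribed characteristic polynomial.
\item If $|q|\ge q_0$, then $K(1/q)$ is a Haken hyperbolic homology sphere and $\X_d(K(1/q),k)$ is finite. Hence no essential surface in $K(1/q)$ is detected by an ideal point in any rank $d\le n$ and any characteristic.
\end{enumerate}
\end{thm}

By \cite{FKN}, no Haken manifold satisfies the second statement for all $n$ at once. For the knot exterior itself, the first statement is weaker than a rank $n$ analogue of Theorem~\ref{thm:main}. It excludes curves of characters that are constant on the boundary, but not all ideal points at which the boundary stays bounded. We leave that analogue open.

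Section~\ref{sec:char} gives a criterion for a set of characters to be finite. Section~\ref{sec:cs} collects facts about trees and proves an estimate for Dehn fillings in any rank. Section~\ref{sec:main} contains the proofs of the three results above.

\section{Character varieties}\label{sec:char}

Let $\Gamma$ be a finitely generated group and $k$ an algebraically closed field. The character variety $\X_n(\Gamma,k)$ is the quotient of $\Hom(\Gamma,\SL_n(k))$ by conjugation, in the sense of invariant theory. Its points are the conjugacy classes of semisimple representations. By the Brauer--Nesbitt theorem, such a class is determined by the characteristic polynomials of all group elements.

Let $F\supseteq k$ be algebraically closed. Call an invertible matrix over $F$ \emph{constant} if its eigenvalues lie in $k$. We use three elementary facts.
\begin{itemize}
\item[(C1)] An irreducible algebraic set $R\subseteq\Hom(\Gamma,\SL_n(k))$ carries a tautological representation over the algebraic closure of $k(R)$. If all values of this representation are constant, then $R$ maps to a single point of $\X_n(\Gamma,k)$.
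\item[(C2)] The matrix entries of a representation $\rho\colon\Gamma\to\GL_d(F)$ lie in a finitely generated $k$--algebra. Mapping this algebra to $k$ gives a \emph{specialisation} $\rho'\colon\Gamma\to\GL_d(k)$. The matrix $\rho(\gamma)$ is constant if and only if it has the same characteristic polynomial as $\rho'(\gamma)$.
\item[(C3)] A matrix is constant if and only if its eigenvalues have valuation zero for every valuation $F^\times\to\RR$ that is trivial on $k$. Indeed, if $z\in F\setminus k$, then the $z$--adic valuation of $k(z)$ extends to $F$.
\end{itemize}

The next lemma is a statement of Baer--Suzuki type, in the spirit of work of Guralnick and Robinson on commutators. It is probably known, but we include a proof.

\begin{lem}\label{lem:aut}
Let $\theta$ be an automorphism of a connected reductive group $G$ over $F$. If $\theta(g)g^{-1}$ is unipotent for every $g\in G$, then $\theta$ is the identity.
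\end{lem}

\begin{proof}
By Steinberg \cite[Theorem 7.2]{St}, $\theta$ preserves a Borel subgroup. Let $B$ be any such subgroup and $U$ its unipotent radical. The hypothesis implies that $\theta$ acts trivially on $B/U$. So $\theta$ fixes each simple root, and therefore preserves each parabolic subgroup $Q\supset B$ of semisimple rank one.

The Borel subgroups of $Q$ form a projective line $Q/B$. The group $Q$ acts on this line through a surjection onto $\PGL_2(F)$, and $\theta$ acts by some $h\in\PGL_2(F)$. For every $g\in\PGL_2(F)$ the commutator $hgh^{-1}g^{-1}$ is unipotent. Its canonical lift to $\SL_2(F)$ thus has trace $\pm2$, and the trace is $2$ by connectedness. Hence $h$ shares a fixed point on the line with every $g$, which forces $h=1$. So $\theta$ preserves every Borel subgroup of $Q$.

Any two Borel subgroups of $G$ are joined by a chain in which consecutive terms lie in a common parabolic subgroup of semisimple rank one. Hence $\theta$ preserves all Borel subgroups. It follows that $g^{-1}\theta(g)$ lies in their intersection, the centre of $G$. This element is then both semisimple and unipotent, so it is trivial.
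\end{proof}

\begin{pro}\label{pro:comm}
Suppose that $\Gamma$ is generated by the conjugates of an element $x$, and let $\rho\colon\Gamma\to\GL_d(F)$ be a representation. If $\rho(x)$ is constant and $\rho(x^{-1}wxw^{-1})$ is constant for all $w\in\Gamma$, then $\rho(\gamma)$ is constant for all $\gamma\in\Gamma$.
\end{pro}

\begin{proof}
The hypotheses pass to composition factors, so we may assume that $\rho$ is irreducible. Let $\rho'$ be a specialisation, and let $\widehat G\subseteq\GL_d(F)\times\GL_d(F)$ be the Zariski closure of the image of $(\rho,\rho')$. By (C2), every $(g,g')\in\widehat G$ has two properties: $\det g=\det g'$, and the matrices
\[ \rho(x)^{-1}g\rho(x)g^{-1}\qquad\text{and}\qquad\rho'(x)^{-1}g'\rho'(x)g'^{-1} \]
have the same characteristic polynomial.

Let $G$ be the identity component of $\{g : (g,1)\in\widehat G\}$. It is normalised by $\rho(\Gamma)$. The vectors fixed by its unipotent radical form a non-zero $\rho(\Gamma)$--invariant subspace, so $G$ is reductive. Taking $g'=1$ above shows that $\rho(x)^{-1}g\rho(x)g^{-1}$ is unipotent for all $g\in G$. By Lemma~\ref{lem:aut}, $\rho(x)$ centralises $G$. The same is then true of all its conjugates, so $G$ consists of scalars by Schur's lemma. These scalars have determinant one and $G$ is connected, so $G$ is trivial.

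Suppose that some $\rho(\gamma)$ is not constant. Let $z_1,\dots,z_{2d}$ be the eigenvalues of $\rho(\gamma)$ followed by those of $\rho'(\gamma)$. Since $F^\times/k^\times$ is torsion free, there is a non-zero homomorphism $\psi\colon\langle z_1,\dots,z_{2d}\rangle\to\ZZ$ that vanishes on all elements lying in $k^\times$. The semisimple part of $(\rho(\gamma),\rho'(\gamma))$ belongs to $\widehat G$. In an eigenbasis, the closure of the group it generates is cut out by the multiplicative relations among the $z_i$. So $\widehat G$ contains the one-parameter subgroup $t\mapsto\diag(t^{\psi(z_1)},\dots,t^{\psi(z_{2d})})$. This subgroup is non-trivial in the first factor and trivial in the second, contradicting $G=1$.
\end{proof}

\section{Elements of Culler--Shalen theory}\label{sec:cs}

Let $F$ be a field with a discrete valuation $v$, valuation ring $\OO$ and uniformiser $\varpi$. The vertices of the tree of $\SL_2(F)$ are the homothety classes of lattices $\Lambda\subset F^2$, and the edges at $[\Lambda]$ correspond to the lines in $\Lambda/\varpi\Lambda$. A non-zero vector $\xi\in F^2$ determines an end $[\xi]$. The ray from $[\Lambda]$ to $[\xi]$ begins with the edge given by the line $F\xi\cap\Lambda$ modulo $\varpi$. A group acting on the tree is \emph{bounded} if it fixes a vertex, in which case all its traces lie in $\OO$. For $g\in\SL_2(F)$ put
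\[ h(g)=\max\{0,-v(\tr g)\}. \]
The following facts are standard; see \cite{Ser}.
\begin{itemize}
\item[(T1)] The translation length of $g$ is $2h(g)$.
\item[(T2)] Suppose that $h(e)=h(f)=0$. Then $h(ef)$ is the distance between the fixed trees of $e$ and $f$. If this distance is positive, the axis of $ef$ meets each of the two fixed trees in exactly one vertex.
\item[(T3)] Finitely many subtrees that meet pairwise have a common vertex.
\end{itemize}
Given a representation, we let the group act on the tree through it and write $h(\gamma)$ for $h$ of the image of $\gamma$.

\medskip
\noindent\emph{Four-holed spheres.} We identify the slopes (essential non-peripheral simple closed curves) on a four-holed sphere with the primitive vectors of $\ZZ^2$ up to sign. Two slopes $\gamma,\gamma'$ then meet in $2\Delta(\gamma,\gamma')$ points, where $\Delta(\gamma,\gamma')=|\det(\gamma,\gamma')|$. They divide the four holes into the same two pairs if and only if $\Delta(\gamma,\gamma')$ is even. The next lemma is a valuation-theoretic form of the familiar recursion for traces on the Farey graph.

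\begin{lem}\label{lem:sphere}
Let $P$ be a four-holed sphere, and consider a representation $\pi_1(P)\to\SL_2(F)$ for which all four boundary curves have trace $M\in\OO$. There is a linear map $\phi\colon\ZZ^2\to\ZZ$ such that $h(\gamma)=|\phi(\gamma)|$ for every slope $\gamma$. The group $\pi_1(P)$ is bounded if and only if $\phi=0$.
\end{lem}

\begin{proof}
Let $\gamma,\gamma'$ be slopes with $\Delta(\gamma,\gamma')=1$ and traces $x,y$. By the classical relation of Fricke, the traces of the slopes $\gamma+\gamma'$ and $\gamma-\gamma'$ are the two roots $z$ of
\begin{equation}\label{eq:fricke}
x^2+y^2+z^2+xyz=2M^2(x+y+z)+4-4M^2-M^4 .
\end{equation}
Let $h_1\le h_2\le h_3$ be the values of $h$ on a triangle of the Farey graph. We claim that $h_3=h_1+h_2$. If $h_3>h_1+h_2$, then one of the three squares is the unique term of least valuation in \eqref{eq:fricke}. If $h_3<h_1+h_2$, then $h_1>0$ and $xyz$ is the unique term of least valuation. Both are impossible.

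Thus each of $h(\gamma\pm\gamma')$ equals $h(\gamma)+h(\gamma')$ or $|h(\gamma)-h(\gamma')|$. Suppose that these two numbers differ, so that $h(\gamma),h(\gamma')>0$. The sum of the roots of \eqref{eq:fricke} is $2M^2-xy$, so at least one of $h(\gamma\pm\gamma')$ takes the larger value. The product of the roots has valuation at least $-2\max\{h(\gamma),h(\gamma')\}$, so they do not both take it. In all cases,
\[ \{h(\gamma+\gamma'),\,h(\gamma-\gamma')\}=\{h(\gamma)+h(\gamma'),\,|h(\gamma)-h(\gamma')|\}. \]
The absolute value of a linear map obeys the same rule. By the claim, we can choose $\phi$ with $|\phi|=h$ on one triangle. The rule then gives $|\phi|=h$ on all triangles.

If $\phi=0$, then $h$ vanishes on three boundary loops generating $\pi_1(P)$ and on their pairwise products. So $\pi_1(P)$ is bounded by (T2) and (T3). The converse is clear.
\end{proof}

If $\phi\ne0$, then $\phi$ vanishes on exactly one slope, which we call the \emph{null slope}.

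\medskip
\noindent\emph{Dehn filling in higher rank.} In rank two, the finiteness of the set of boundary slopes implies that the core of a generic Dehn filling has integral trace. We need a substitute that holds in any rank and uniformly in the field. The use of $K_2$ below goes back to Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS}.

\begin{pro}\label{pro:fill}
Let $W$ be a compact connected oriented 3--manifold whose boundary is a union of tori $T_i$. Choose bases $(\alpha_i,\beta_i)$ of the groups $\pi_1(T_i)$, all with the same intersection number. For each $n$ there is a constant $C$ with the following property.

Let $F$ be algebraically closed, $v\colon F^\times\to\RR$ a valuation, and $\rho\colon\pi_1(W)\to\SL_n(F)$ a representation. Suppose that for each $i$, either the eigenvalues of $\rho(\beta_i)$ have valuation zero, or $\rho(\alpha_i\beta_i^{q_i})=1$ for some integer $q_i\ge C$. Then the eigenvalues of every $\rho(\beta_i)$ have valuation zero.
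\end{pro}

\begin{proof}
First let $\rho$ be any representation over an algebraically closed field $F$, and let $v$ be a valuation on $F$ with values in an ordered $\QQ$--vector space $V$. Triangularise $\rho(\alpha_i)$ and $\rho(\beta_i)$ simultaneously, with diagonal entries $a_{ij}$ and $b_{ij}$. Put $A_{ij}=v(a_{ij})$ and $B_{ij}=v(b_{ij})$. We claim that
\begin{equation}\label{eq:wedge}
\sum_{i,j}A_{ij}\wedge B_{ij}=0\qquad\text{in }\textstyle\bigwedge^2_\QQ V .
\end{equation}
The Steinberg group $\St(F)$ is a central extension of $\SL(F)$ by $K_2(F)$, and $\rho$ pulls this extension back to a class in $H^2(W;K_2(F))$. Up to a sign independent of $i$, the value of this class on $T_i$ is the commutator of lifts of $\rho(\alpha_i)$ and $\rho(\beta_i)$. The upper unitriangular group lifts to a subgroup of $\St(F)$ that is normalised by the lifts of diagonal matrices. Hence this commutator depends only on the diagonal entries, and it equals the product of Steinberg symbols $\prod_j\{a_{ij},b_{ij}\}$; see \cite[\S\S8--9]{Mil}. Since $\partial W$ is null-homologous, $\prod_{i,j}\{a_{ij},b_{ij}\}=1$. Now $v(a)\wedge v(1-a)=0$ for all $a\ne0,1$. By Matsumoto's theorem \cite[\S11]{Mil}, the rule $\{a,b\}\mapsto v(a)\wedge v(b)$ therefore defines a homomorphism on $K_2(F)$. This proves \eqref{eq:wedge}.

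Suppose that no constant $C$ works. For each $\nu\in\NN$, choose a counterexample $(F_\nu,v_\nu,\rho_\nu)$ to the choice $C=\nu$. For each $i$, either all $B_{ij}$ vanish or $A_{ij}=-q_iB_{ij}$ with $q_i\ge\nu$. So this counterexample satisfies
\begin{equation}\label{eq:big}
-\sum A_{ij}B_{ij}\ \ge\ \nu\sum B_{ij}^2\ >\ 0 .
\end{equation}
Take the ultraproduct of the counterexamples along a non-principal ultrafilter. We obtain a representation over an algebraically closed field, with a valuation taking values in the ordered field $\RR^*$ of hyperreals. Let $U\subset\RR^*$ be the $\QQ$--span of its numbers $B_{ij}$. By \eqref{eq:wedge}, the tensor $\sum A_{ij}\otimes B_{ij}\in\RR^*\otimes_\QQ U$ is symmetric, so it lies in $U\otimes_\QQ U$. Applying the multiplication of $\RR^*$, we find that $\sum A_{ij}B_{ij}$ is a rational linear combination of products of pairs of the $B_{ij}$. Hence
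\[ \Bigl|\sum A_{ij}B_{ij}\Bigr|\le C'\sum B_{ij}^2 \]
for some $C'\in\NN$. The same inequality then holds for infinitely many $\nu$, which contradicts \eqref{eq:big}.
\end{proof}

\section{Main results}\label{sec:main}

We begin with a single tangle $T=T(1/2,p/q)$ in a knot exterior. The group $G_T$ is the fundamental group of the tangle exterior, and $G_P$ is that of the four-holed boundary sphere $P$. A twice-punctured disc $D$ separates the two rational tangles. Its boundary cuts $P$ into twice-punctured discs $A$ and $A'$, so that $A\cup D$ bounds the tangle of slope $1/2$ and $D\cup A'$ bounds the tangle of slope $p/q$. Take a base point on $\partial D$, and let $G_A$, $G_D$, $G_{A'}$ be the groups of the three discs. The group of a rational tangle is generated by that of its boundary sphere, so
\[ G_T=\langle G_A,G_D,G_{A'}\rangle,\qquad G_P=\langle G_A,G_{A'}\rangle . \]

The \emph{short string} of $T$ lies in the tangle of slope $1/2$ and has both ends on $A$. Since $q$ is odd, the rest of $T$ is a single \emph{long string}, with both ends on $A'$. The tangle of slope $1/2$ is a clasp with two crossings. Its two Wirtinger relations give a meridian $u$ of the long string with the following properties. The meridians at the two ends of the short string are conjugate by $u^{\pm1}$, and $G_D$ is generated by $u$ and a conjugate of $u$ by an element of $G_A$. We record this as follows.
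\begin{itemize}
\item[$(*)$] There is a meridian $u$ of the long string with $G_T=\langle G_P,u\rangle$, such that $u^{\pm1}$ conjugates a meridian in $G_P$ at one end of the short string to a meridian in $G_P$ at the other end.
\end{itemize}

\begin{lem}\label{lem:tangle}
Let $F$ be discretely valued, and consider a representation $G_T\to\SL_2(F)$ for which the meridians of both strings have trace $M\in\OO$. Then either $G_T$ is bounded, or $G_P$ is unbounded and the null slope of $P$ separates the ends of the short string from those of the long string.
\end{lem}

\begin{proof}
Lemma~\ref{lem:sphere} applies to the three spheres $A\cup D$, $D\cup A'$ and $P$. On each of the first two, $h$ vanishes on the slope that bounds a disc in the rational tangle. These slopes have $\Delta=2$ and $\Delta=q$ with $\partial D$, respectively. Let $g\in G_T$ be represented by $\partial D$.

Suppose first that $h(g)=0$. On each of $A\cup D$ and $D\cup A'$ the function $h$ vanishes on two distinct slopes, so both groups are bounded. If $G_P$ is also bounded, then the fixed trees of $G_A$, $G_D$ and $G_{A'}$ meet pairwise, and $G_T$ is bounded by (T3). If $G_P$ is unbounded, its null slope is $\partial D$, as required.

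Now suppose that $h(g)>0$, and identify the axis of $g$ isometrically with $\RR$. For each disc $E\in\{A,D,A'\}$, write $g=e_Ee_E'$, where $e_E$ and $e_E'$ are standard generators encircling the two punctures of $E$. By (T2), the fixed tree of $e_E$ meets the axis in a single point $z_E$. For distinct discs $E$ and $E'$, the element $e_Ee_{E'}^{-1}$ represents a slope on $E\cup E'$ that has $\Delta=1$ with $\partial D$. By (T2) again, $h(e_Ee_{E'}^{-1})=|z_E-z_{E'}|$. Therefore the null slope $\gamma$ of $E\cup E'$ satisfies
\[ \Delta(\gamma,\partial D)=\text{the denominator of }\frac{z_E-z_{E'}}{h(g)} . \]
So $(z_A-z_D)/h(g)$ has denominator $2$, and $(z_D-z_{A'})/h(g)$ has odd denominator $q$. Their sum $(z_A-z_{A'})/h(g)$ has even denominator. Hence the null slope of $P$ divides the punctures in the same way as $\partial D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
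Let $\Gamma=\pi_1(N)$, and suppose that the peripheral traces lie in $\OO$ but $\Gamma$ is unbounded. Let the sphere $P$ split the knot $K$ into the tangles $T_1$ and $T_2$, with groups $G_1$ and $G_2$. Then $\Gamma=\langle G_1,G_2\rangle$ and $G_P\subseteq G_1\cap G_2$. We may enlarge $F$ so that it contains an eigenvalue $\kappa$ of the meridian. This eigenvalue is a unit.

\medskip
\noindent\emph{Step 1: the tangle groups are bounded.}
Since $K$ is connected, the strings of $T_1$ and those of $T_2$ pair the four punctures of $P$ differently. If $G_P$ were unbounded, then by Lemma~\ref{lem:tangle} its null slope would induce both pairings. So $G_P$ is bounded, and by the same lemma so are $G_1$ and $G_2$.

The fixed trees of $G_1$ and $G_2$ are disjoint. Let $[o_1,o_2]$ be the shortest segment between them, with $o_i$ fixed by $G_i$, and let $\ell>0$ be its length. The group $G_P$ fixes this segment pointwise. Adjoining $\sqrt\varpi$ to $F$ embeds the barycentric subdivision of the tree as an invariant subtree of the new tree, and so doubles $\ell$. We may thus assume that $\ell$ is even.

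Orient $K$, and label the punctures of $P$ as $a,b,c,d$ in order along $K$, with the short string of $T_1$ running from $a$ to $b$. After reversing the orientation and relabelling if necessary, the strings are as follows.
\[
\begin{array}{c|cc}
 & \text{short} & \text{long}\\ \hline
T_1 & a\to b & c\to d\\
T_2 & b\to c & d\to a
\end{array}
\]
We use the same letters for positively oriented meridians in $G_P$ around these punctures. Each is well defined up to conjugacy in $G_P$.

\medskip
\noindent\emph{Step 2: height functions.}
For a vertex $o=[\Lambda]$ and a non-zero vector $\xi\in F^2$, define
\[ \beta_o(\xi)=\max\{j:\xi\in\varpi^j\Lambda\}+\tfrac12v(\det\Lambda), \]
where $\det\Lambda$ is the determinant of a basis of $\Lambda$. This number does not depend on the choice of $\Lambda$ in its class, and $\beta_{go}(g\xi)=\beta_o(\xi)$ for $g\in\SL_2(F)$. It increases by $\frac12$ when $o$ moves one step towards the end $[\xi]$, and decreases by $\frac12$ under any other step.

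Let $\mu$ be the positively oriented meridian in $\pi_1(\partial N)$. The matrix $\rho(\mu)$ is not scalar, since the conjugates of $\mu$ generate the unbounded group $\Gamma$. So $\rho(\mu)-\kappa^{-1}$ has rank one, and we can write it as $\zeta\mapsto\det(\eta,\zeta)\,\xi$ for non-zero vectors $\xi,\eta$. For a conjugate $y=\gamma\mu\gamma^{-1}$, put $\xi_y=\rho(\gamma)\xi$ and $\eta_y=\rho(\gamma)\eta$.

As $K$ is hyperbolic, the centraliser of $\mu$ is $\pi_1(\partial N)$. This group preserves the lines $F\xi$ and $F\eta$. Its eigenvalues are units, because \emph{all} peripheral traces lie in $\OO$. Hence $\xi_y$ and $\eta_y$ are well defined up to units. The numbers $\beta_o(\xi_y)$ and $\beta_o(\eta_y)$ therefore depend only on $o$ and $y$, and do not change when $y$ is conjugated by an element of $\Gamma$ fixing $o$. Define the \emph{depth}
\[ \delta_y(o)=\beta_o(\xi_y)+\beta_o(\eta_y). \]
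Since $\rho(y)-\kappa^{-1}=\det(\eta_y,\cdot\,)\,\xi_y$, the depth is the largest $j$ with $(\rho(y)-\kappa^{-1})\Lambda\subseteq\varpi^j\Lambda$. Thus $y$ fixes $o$ if and only if $\delta_y(o)\ge0$, and if $\delta_y(o)>0$ then $y$ fixes every edge at $o$.

For $y\in\{a,b,c,d\}$, let $r_y\in[0,\ell]$ be the length of the intersection of $[o_1,o_2]$ with the ray from $o_1$ to $[\xi_y]$. Define $s_y$ in the same way using $[\eta_y]$. These numbers are unchanged by conjugation in $G_P$, and
\begin{equation}\label{eq:change}
\beta_{o_2}(\xi_y)-\beta_{o_1}(\xi_y)=r_y-\tfrac\ell2,\qquad \delta_y(o_2)-\delta_y(o_1)=r_y+s_y-\ell .
\end{equation}

\medskip
\noindent\emph{Step 3: the positions of the ends.}
The meridians at the two ends of a string of $T_i$ are conjugate in $G_i$, which fixes $o_i$. Hence
\[ \beta_{o_1}(\xi_a)=\beta_{o_1}(\xi_b),\quad \beta_{o_1}(\xi_c)=\beta_{o_1}(\xi_d),\quad
\beta_{o_2}(\xi_b)=\beta_{o_2}(\xi_c),\quad \beta_{o_2}(\xi_d)=\beta_{o_2}(\xi_a). \]
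Together with \eqref{eq:change}, this gives
\begin{equation}\label{eq:balance}
r_a+r_c=r_b+r_d .
\end{equation}

Let $u_1\in G_1$ be the meridian provided by $(*)$. The group $G_P$ fixes the first edge of $[o_1,o_2]$ and $G_1$ does not, so $u_1$ moves this edge. For suitable representatives $a$ and $b$, the element $u_1^{\pm1}$ carries the ray from $o_1$ to $[\xi_a]$ onto the ray from $o_1$ to $[\xi_b]$. So these two rays cannot both begin with the first edge. The same argument applies to $T_2$ at $o_2$, and we obtain
\begin{equation}\label{eq:clasp}
\min\{r_a,r_b\}=0,\qquad \max\{r_b,r_c\}=\ell .
\end{equation}
If $r_a>0$, then \eqref{eq:clasp} gives $r_b=0$ and $r_c=\ell$, so $r_d>\ell$ by \eqref{eq:balance}. If $r_c<\ell$, then $r_b=\ell$ and $r_a=0$, so $r_d<0$. Both are absurd. The vectors $\eta_y$ satisfy the same relations, and therefore
\begin{equation}\label{eq:ends}
r_a=s_a=0,\qquad r_c=s_c=\ell .
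\end{equation}

Since $u_1$ fixes $o_1$ and moves an edge at $o_1$, its depth there is zero. It is conjugate in $G_1$ to $c$, so $\delta_c(o_1)=0$. In the same way, the long string of $T_2$ gives $\delta_a(o_2)=0$. Now \eqref{eq:change} and \eqref{eq:ends} yield $\delta_a(o_1)=\delta_c(o_2)=\ell$. Following the two short strings, we conclude that $\delta_b(o_1)=\delta_b(o_2)=\ell$.

\medskip
\noindent\emph{Step 4: the midpoint.}
Let $o=[\Lambda]$ be the midpoint of $[o_1,o_2]$. By \eqref{eq:ends}, the depths of $a$ and $c$ vary linearly along the segment, so $\delta_a(o)=\delta_c(o)=\ell/2$. Depth is concave along any segment, so $\delta_b(o)\ge\ell$. Write
\[ \kappa\rho(y)=1+\varpi^{\ell/2}X_y \qquad (y=a,b,c,d). \]
Each $X_y$ has rank one. The maps $X_a$, $X_b$ and $X_c$ preserve $\Lambda$, and their reductions modulo $\varpi$ satisfy $\overline X_a\ne0$, $\overline X_b=0$ and $\overline X_c\ne0$.

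The knot crosses $P$ in alternating directions. So for suitable representatives, the relation in $G_P$ expresses $d$ as the product of $a$, $b^{-1}$ and $c$ in some order. Then $\kappa\rho(d)$ is the product of $\kappa\rho(a)$, $(\kappa\rho(b))^{-1}$ and $\kappa\rho(c)$ in that order. It follows that $X_d$ preserves $\Lambda$ and
\[ \overline X_d=\overline X_a+\overline X_c . \]
By \eqref{eq:ends}, the image and the kernel of $\overline X_a$ both equal the line of $\Lambda/\varpi\Lambda$ that points towards $o_1$. The image and the kernel of $\overline X_c$ both equal the line that points towards $o_2$. In a basis adapted to these two lines,
\[ \overline X_d=\begin{pmatrix}0&x\\ x'&0\end{pmatrix}\qquad\text{with } xx'\ne0 . \]
This contradicts $\det X_d=0$. Hence $\Gamma$ is bounded, and all traces lie in $\OO$.
\end{proof}

\begin{rem*}
The hypothesis on the longitude is used only to make the height functions well defined. Conway spheres themselves are often detected, as surfaces with meridional boundary \cite{PP1,Wang}. Theorem~\ref{thm:main} says that for a knot of type~II, the longitude has a pole at every ideal point at which the meridian does not.
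\end{rem*}

\begin{proof}[Proof of Corollary~\ref{cor:fill}]
Every non-integral surgery on $K$ is Haken and hyperbolic \cite{Wu1}, and $K$ has only finitely many boundary slopes \cite{Hat}. Let $r$ be a non-integral slope that is not a boundary slope. Consider a representation of $\pi_1(K(r))$ into $\SL_2(F)$ or $\PSL_2(F)$, where $F$ is discretely valued. Since $H^2(N;\ZZ/2)=0$, it gives a representation $\pi_1(N)\to\SL_2(F)$ under which $r$ has trace $\pm2$. If some peripheral trace were outside $\OO$, then $r$ would be a boundary slope \cite{CS,CGLS}. So all traces lie in $\OO$ by Theorem~\ref{thm:main}. This excludes both ideal points and ANI-representations.
\end{proof}

We now turn to higher rank. The knots in Theorem~\ref{thm:rank} are highly twisted plats. A $2m$--\emph{plat} is built from an odd number of rows of twist boxes on $2m$ strands, and is closed at the top and the bottom by arcs joining strands $2i-1$ and $2i$. The odd rows contain powers of $\sigma_2,\sigma_4,\dots,\sigma_{2m-2}$, and the even rows contain powers of $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$. Suppose that $m\ge3$, that there are at least five rows, that all exponents are at least $3$, and that the plat is a knot. Then the knot is hyperbolic \cite[Theorem 1.1]{LMP}, and its meridian is the boundary slope of an essential planar surface \cite{FM}. By \cite[Theorem 2.0.3]{CGLS}, its exterior then contains a closed essential surface that remains incompressible in every non-integral surgery. Call such a knot a \emph{highly twisted plat}.

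\begin{pro}\label{pro:plat}
For every $n\ge2$ there is a highly twisted plat, with group $\Gamma$, that has the following property for all algebraically closed fields $k\subseteq F$. If a representation $\rho\colon\Gamma\to\SL_n(F)$ is constant on the meridian, then it is constant on every element of $\Gamma$.
\end{pro}

\begin{proof}
Put $m=4^{2n+1}$. We first fix a link and then choose twisting coefficients. Making them large will force the curves around the twist boxes to be constant. Making them highly divisible will ensure that these curves control the whole representation.

\medskip
\noindent\emph{Step 1: the link.}
Let $Y=(\SL_n\times\SL_n)^{2m}$, regarded as a scheme over $\ZZ$. Its points are tuples $(y_1,\dots,y_{2m})$ of pairs of matrices. Let $\mathcal B$ be the group of automorphisms of $Y$ generated by the Hurwitz moves
\[ \sigma_i\colon(\dots,y_i,y_{i+1},\dots)\longmapsto(\dots,y_iy_{i+1}y_i^{-1},y_i,\dots). \]
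Let $H\subset Y$ be the closed subset on which the two components of $y_2y_3$ have the same characteristic polynomial. Put $Y_\infty=\bigcap_{g\in\mathcal B}g^{-1}H$. This set is closed and $\mathcal B$--invariant. As $Y$ is Noetherian, there are $g_1,\dots,g_s\in\mathcal B$ with
\[ Y_\infty=g_1^{-1}H\cap\dots\cap g_s^{-1}H . \]

A \emph{layer} of a plat is an odd row followed by an even row. A layer acts on $Y$ through its braid, and any generator $\sigma_i^{\pm1}$ is realised by a layer whose other exponents are zero. We can therefore choose a \emph{block}: a finite sequence of layers with exponents in $\{0,\pm1\}$ such that, for each $j$, the layers preceding some layer of the block act as $g_j$.

Stack $\dim Y+1$ copies of the block. Below them add further rows, with exponents in $\{0,\pm1\}$, so that the result is a plat with one component and at least five rows. Let $e_t$ be the exponent in box $t$. Encircle the two strands entering each box, including the boxes with exponent zero, by an unknotted circle $c_t$. Let $W$ be the exterior of the resulting link.

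Filling each $c_t$ so as to insert $q_t$ positive full twists gives the exterior of a knot $K$, namely the plat with exponents $e_t+2q_t$. Let $\beta_t$ be the longitude of $c_t$, and let $\beta_0$ be the meridian of the remaining component. We can complete these curves to consistently oriented bases $(\alpha_t,\beta_t)$ such that the filling slope of $c_t$ is $\alpha_t\beta_t^{q_t}$. Let $C$ be the constant that Proposition~\ref{pro:fill} provides for $W$ and $n$. It does not depend on the $q_t$. We take all $q_t\ge\max\{C,2\}$, so that $K$ is a highly twisted plat.

\medskip
\noindent\emph{Step 2: the coefficients.}
Start with a point of $Y$ at the top of the plat and transport it downwards, using the exponents $e_t+2q_t$. Say that it \emph{passes} a layer if it lies in $H$ on reaching the top of that layer. We claim that the $q_t$ can be chosen so that every point passing all layers lies in $Y_\infty$.

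We choose the coefficients one block at a time. Let $Z_0=Y\setminus Y_\infty$. Let $Z_j$ be the image, at the bottom of block $j$, of the set of points of $Z_0$ that pass all layers of the first $j$ blocks. This is a closed subset of $Z_0$, and it depends only on the coefficients in those blocks.

Suppose that $Z_{j-1}$ has been determined and is non-empty. Each of its finitely many irreducible components is of finite type over $\ZZ$, so we can choose in each a point whose residue field $\mathbb F$ is finite. The Hurwitz moves permute the finite set $Y(\mathbb F)$. Choose all $q_t$ in block $j$ to be divisible by $|Y(\mathbb F)|!$ for each of these fields. On the chosen points, every box of block $j$ then acts as if its exponent were $e_t$.

No chosen point lies in $Y_\infty$, so each lies outside some $g_i^{-1}H$ and fails to pass some layer of block $j$. The points of $Z_{j-1}$ that pass all layers of block $j$ therefore form a closed subset containing no irreducible component of $Z_{j-1}$. Hence $\dim Z_j<\dim Z_{j-1}$. After $\dim Y+1$ blocks the set $Z_j$ is empty, which proves the claim. The coefficients not yet chosen may be any integers $q_t\ge\max\{C,2\}$. The knot $K$ is now fixed, independently of $k$ and $F$.

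\medskip
\noindent\emph{Step 3: representations.}
Let $\rho\colon\Gamma\to\SL_n(F)$ be constant on the meridian, and pull it back to $\pi_1(W)$. Apply Proposition~\ref{pro:fill} to every real valuation of $F$ that is trivial on $k$. By (C3), each $\rho(\beta_t)$ is constant.

At the top of the plat, the Wirtinger loops around the strands form a tuple
\[ \mathbf x=(x_1,x_1^{-1},\dots,x_m,x_m^{-1}), \]
where $x_1,\dots,x_m$ generate $\Gamma$. The tuples at lower levels are obtained from $\mathbf x$ by the Hurwitz moves of the braid. At the top of a layer, the product of the second and third entries represents the curve $\beta_t$ around the $\sigma_2$ box of that layer. Let $\rho'$ be a specialisation of $\rho$. By (C2), the point $(\rho,\rho')(\mathbf x)\in Y(F)$ passes all layers, and so it lies in $Y_\infty$. Thus $\rho$ is constant on the product of the second and third entries of \emph{every} tuple obtained from $\mathbf x$ by Hurwitz moves.

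We now use three moves that are familiar from the theory of Hurwitz spaces:
\[ (y,y^{-1})\mapsto(y^{-1},y),\qquad (y,y^{-1},z)\mapsto(z,y,y^{-1}),\qquad (y,y^{-1},z)\mapsto(z,z^{-1}yz,z^{-1}y^{-1}z). \]
The first is $\sigma_1$. The second is $\sigma_2$ followed by $\sigma_1$, and the third is $\sigma_2^{-1}$ followed by $\sigma_1^{-1}$. With these moves, a pair $(y,y^{-1})$ can be reversed, moved to any position, or conjugated by any other entry, all without changing the other entries. Let $\Gamma_j=\langle x_i:i\ne j\rangle$. For $l\ne j$, $\epsilon=\pm1$ and $w\in\Gamma_j$, we can thus reach a tuple beginning with $x_l,\ x_l^{-1},\ wx_j^\epsilon w^{-1}$. Consequently,
\begin{equation}\label{eq:const}
\rho(x_l^{-1}wx_j^{\epsilon}w^{-1})\ \text{ is constant for all } w\in\Gamma_j .
\end{equation}

For a suitable $j$, we can extend this to all $w\in\Gamma$. Let $V$ be the direct sum of two copies of $\bigoplus_{i=0}^n\End(\bigwedge^iF^n)$. Let $\Theta$ be the action of $\Gamma$ on $V$ by conjugation, through $\rho$ on the first copy and through $\rho'$ on the second. Then $\dim\End(V)\le(2\cdot4^n)^2=m$. So the unital subalgebras generated by $\Theta(x_1),\dots,\Theta(x_i)$, for $i=0,\dots,m$, cannot increase strictly at every step. Hence some $\Theta(x_j)$ lies in the algebra generated by the others. For this $j$, the sets $\Theta(\Gamma_j)$ and $\Theta(\Gamma)$ have the same linear span.

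Fix $l\ne j$. The coefficients of the characteristic polynomial of a matrix are, up to sign, the traces of its exterior powers. So each coefficient of the difference between the characteristic polynomials of $\rho(x_l^{-1}wx_j^\epsilon w^{-1})$ and $\rho'(x_l^{-1}wx_j^\epsilon w^{-1})$ is a linear function of $\Theta(w)$. By \eqref{eq:const} and (C2), it vanishes on $\Gamma_j$, and therefore on $\Gamma$. Thus \eqref{eq:const} holds for all $w\in\Gamma$.

Since $K$ is a knot, $x_j^\epsilon$ is conjugate to $x_l$ for one choice of $\epsilon$, and the conjugates of $x_l$ generate $\Gamma$. So $\rho(x_l^{-1}wx_lw^{-1})$ is constant for all $w\in\Gamma$, and Proposition~\ref{pro:comm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $K$ be the knot given by Proposition~\ref{pro:plat}. It is large and hyperbolic. Adding trivial summands embeds the set of characters of rank $d$ into the set of characters of rank $n$, so it suffices to treat $d=n$.

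The representations $\pi_1(N)\to\SL_n(k)$ that give the meridian a prescribed characteristic polynomial form an algebraic set. The tautological representation of each irreducible component is constant on the meridian, and hence on the whole group by Proposition~\ref{pro:plat}. The first statement now follows from (C1).

Let $\mu$ and $\lambda$ be the meridian and longitude of $K$. Apply Proposition~\ref{pro:fill} to $N$ with each of the bases $(\mu,\lambda)$ and $(\mu,\lambda^{-1})$. Choose $q_0\ge2$ larger than both constants, and large enough that $K(1/q)$ is hyperbolic whenever $|q|\ge q_0$; this is possible by Thurston's hyperbolic Dehn surgery theorem. For such $q$, the slope $1/q$ is non-integral, so the homology sphere $K(1/q)$ is Haken.

Let $\rho$ be the tautological representation of an irreducible component of $\Hom(\pi_1(K(1/q)),\SL_n(k))$. Then $\rho(\mu\lambda^q)=1$. By Proposition~\ref{pro:fill} and (C3), $\rho(\lambda)$ is constant, and hence so is $\rho(\mu)=\rho(\lambda)^{-q}$. By Proposition~\ref{pro:plat} and (C1), the component maps to a single character. So $\X_n(K(1/q),k)$ is finite. It contains no curve, and therefore has no ideal point.
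\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} S. Boyer and X. Zhang, \emph{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. 148 (1998), 737--801.

\bibitem{CKT} A. Casella, C. Katerba and S. Tillmann, \emph{Ideal points of character varieties, algebraic non-integral representations, and undetected closed essential surfaces in 3--manifolds}, Proc. Amer. Math. Soc. 148 (2020), 2257--2271.

\bibitem{C} E. Chesebro, \emph{Closed surfaces and character varieties}, Algebr. Geom. Topol. 13 (2013), 2001--2037.

\bibitem{Con} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \emph{Plane curves associated to character varieties of 3--manifolds}, Invent. Math. 118 (1994), 47--84.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

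\bibitem{CS} M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of 3--manifolds}, Ann. of Math. 117 (1983), 109--146.

\bibitem{FM} E. Finkelstein and Y. Moriah, \emph{Closed incompressible surfaces in knot complements}, Trans. Amer. Math. Soc. 352 (2000), 655--677.

\bibitem{FKN} S. Friedl, T. Kitayama and M. Nagel, \emph{Representation varieties detect essential surfaces}, Math. Res. Lett. 25 (2018), 803--817.

\bibitem{GMT} G. S. Garden, B. Martin and S. Tillmann, \emph{Essential tori in 3--manifolds not detected in any characteristic}, arXiv:2411.15680.

\bibitem{GT} G. S. Garden and S. Tillmann, \emph{An invitation to Culler--Shalen theory in arbitrary characteristic}, arXiv:2411.06859.

\bibitem{HK} T. Hara and T. Kitayama, \emph{Character varieties of higher dimensional representations and splittings of 3--manifolds}, arXiv:1410.4295.

\bibitem{Hat} A. E. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. 99 (1982), 373--377.

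\bibitem{LMP} N. Lazarovich, Y. Moriah and T. Pinsky, \emph{Highly twisted plat diagrams}, arXiv:2111.14231.

\bibitem{Mil} J. Milnor, \emph{Introduction to Algebraic $K$--Theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem{Mot} K. Motegi, \emph{Haken manifolds and representations of their fundamental groups in $\SL(2,\CC)$}, Topology Appl. 29 (1988), 207--212.

\bibitem{PP1} L. Paoluzzi and J. Porti, \emph{Conway spheres as ideal points of the character variety}, Math. Ann. 354 (2012), 707--726.

\bibitem{PP2} L. Paoluzzi and J. Porti, \emph{Non-standard components of the character variety for a family of Montesinos knots}, arXiv:1111.0933.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem{Wang} Y. Wang, \emph{Real ideal points, Conway spheres, and left-orderable Dehn fillings}, arXiv:2608.26564.

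\bibitem{Wu1} Y.-Q. Wu, \emph{Dehn surgery on arborescent knots}, J. Differential Geom. 43 (1996), 171--197.

\bibitem{Wu2} Y.-Q. Wu, \emph{Dehn surgery on arborescent knots and links: a survey}, arXiv:math/9704221.

\bibitem{Wu3} Y.-Q. Wu, \emph{Exceptional Dehn surgery on large arborescent knots}, arXiv:math/0610871.

\end{thebibliography}

\end{document}
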